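\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=3cm]{geometry}

\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\VP}{\varphi}
\newcommand{\est}[1]{\langle #1\rangle}
\renewcommand{\d}{\partial}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{A short proof of the Carleman estimate for the Zaremba Boundary Condition,
and Logarithmic Decay of Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Carleman estimate of Cornilleau and Robbiano for the Zaremba
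problem. It is deduced from H\"ormander's interior estimate and an inequality for first-order
differential equations on a half-line. No pseudodifferential calculus and no Wiener--Hopf
factorization are needed, and the tangential gradient of the weight no longer has to be small.
We also recover the logarithmic decay of waves under a Neumann feedback, now for a bounded
measurable feedback and a Dirichlet zone of arbitrary shape.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General background}

Consider waves in a bounded domain, held fixed on one part of the boundary and damped on the
other. For a Neumann feedback with no Dirichlet part, Lebeau and Robbiano \cite{LR2} showed that
the energy of smooth solutions decays logarithmically, however small the damping zone is.
Cornilleau and Robbiano \cite{CR} extended this to the case where the two parts of the boundary
meet. Their main result is a Carleman estimate for the Zaremba problem, whose model is
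\[
\Delta g=f\ \text{ in }\{x_n>0\},\qquad g=g_0\ \text{ on }\{x_n=0,\,x_1>0\},\qquad
\d_{x_n}g=g_1\ \text{ on }\{x_n=0,\,x_1<0\}.
\]
The proof in \cite{CR} is microlocal. Parametrices in two zones lead to a pseudodifferential
equation on the boundary, which is inverted by a Wiener--Hopf factorization. The errors are
controlled by a calculus with a second small parameter and a sharp G\aa rding inequality.

We know of no other proof of this estimate. Among related works, Fu used global Carleman estimates
to obtain logarithmic decay for other boundary conditions \cite{Fu1,Fu2}. Ali Ziane, Ouzzane and
Zair \cite{AOZ} proved a Carleman estimate for the heat equation with mixed conditions in dimension
two. Exponential decay under a geometric condition, with interior damping, is studied in \cite{CR2}.

Our proof rests on two observations. First, the boundary equation need not be inverted. The
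Dirichlet-to-Neumann symbol has positive real part wherever it is needed, so it is enough to
control the pairing of the two traces of $g$. This pairing vanishes for homogeneous Zaremba data.
Second, the traces can be estimated with the weight $\VP(x',0)$ in place of $\VP(x)$. That
estimate loses no power of the semi-classical parameter, so the coefficients may be frozen. It
also controls $g$ in a thin layer along the boundary, which lets us cut $g$ off in the layer and
apply the interior Carleman estimate.

The individual tools are classical. Factoring the conjugated operator and estimating each
first-order factor is the method of \cite{LR2,CR} and of Le Rousseau and Lerner \cite{LRL}.
Di Cristo, Francini, Lin, Vessella and Wang \cite{DFLVW} carried it out for interface problems with
the tangential Fourier transform alone; see also \cite{LBT} for boundary estimates. Inequality
\eqref{basic} below is the constant coefficient case of a computation in \cite{LRL,DFLVW}. In the
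application to waves, the extra variable comes from \cite{LR1,LR2}, the global weight from
\cite{FI}, and the passage from the resolvent to the decay from \cite{Bu}. Enlarging the domain to
turn a boundary observation into an interior one is a standard device in control theory.

\subsection{Stabilization of Waves}

Let $\Omega\subset\R^d$ be bounded, open, connected and smooth, with outer normal $\nu$. Let
$\d\Omega_D\subset\d\Omega$ be a measurable set of positive measure and $\d\Omega_N$ its
complement. Let $a\in L^\infty(\d\Omega_N)$ be non-negative, and extend it by zero. We assume that
\begin{equation}\label{hypa}
a\ge\delta>0\ \text{ a.e. on a non-empty open subset $\omega$ of $\d\Omega$ contained in }\d\Omega_N,
\end{equation}
and we consider the system
\begin{equation}\label{waves}
\left\{\begin{array}{ll}
(\d_t^2-\Delta)u=0&\text{in }\Omega\times\R^+,\\
u=0&\text{on }\d\Omega_D\times\R^+,\\
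\d_\nu u+a\,\d_tu=0&\text{on }\d\Omega_N\times\R^+,\\
(u,\d_tu)_{|t=0}=(u_0,u_1)&\text{in }\Omega.
\end{array}\right.
\end{equation}
Its energy is $E(u,t)=\frac12\int_\Omega(|\d_tu|^2+|\nabla u|^2)\,dx$.

Put $V(\Omega)=\{u\in H^1(\Omega);\ u=0\text{ on }\d\Omega_D\}$ and $H=V(\Omega)\times L^2(\Omega)$,
with $\|(u_0,u_1)\|_H^2=\|\nabla u_0\|_{L^2}^2+\|u_1\|_{L^2}^2$. By the Poincar\'e inequality, $H$
is a Hilbert space. For $u,w\in H^1$ with $\Delta u\in L^2$, the normal derivative is defined by
$\est{\d_\nu u,w}=(\Delta u|w)+(\nabla u|\nabla w)$. The generator of \eqref{waves} is
$\A(u_0,u_1)=(u_1,\Delta u_0)$, on
\[
\D(\A)=\Big\{(u_0,u_1)\in V(\Omega)^2;\ \Delta u_0\in L^2(\Omega),\
\est{\d_\nu u_0,w}+\int_{\d\Omega}a\,u_1\bar w=0\ \text{ for all }w\in V(\Omega)\Big\}.
\]

\begin{proposition}\label{spectral}
Under \eqref{hypa}, the imaginary axis lies in the resolvent set of $\A$, and
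\[
\|(\A-i\lambda)^{-1}\|_{H\to H}\le Ce^{C|\lambda|},\qquad\lambda\in\R.
\]
\end{proposition}

\begin{theorem}\label{decay}
Under \eqref{hypa}, for each $k\ge1$ there is $C_k>0$ such that the solution of \eqref{waves} with
data in $\D(\A^k)$ satisfies
\[
E(u,t)^{1/2}\le\frac{C_k}{\log(2+t)^k}\,\|(u_0,u_1)\|_{\D(\A^k)},\qquad t\ge0.
\]
\end{theorem}

In \cite[Proposition 1.1 and Theorem 1]{CR}, the two zones are open and separated by a smooth
hypersurface $\Gamma$, and $a\not\equiv0$ is H\"older continuous of order $\rho>1/2$ and tends to
zero at $\Gamma$. Then \eqref{hypa} holds. Moreover, by Lemma~\ref{pairing} in local charts, our
weak boundary condition is then equivalent to $\d_\nu u_0+au_1=0$ in the sense of distributions on
$\d\Omega_N$. So those results are special cases of the ones above.

\subsection{Carleman estimates for the Zaremba Boundary Condition}

\subsubsection{Notations}

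Let $n\ge2$, $x=(x',x_n)$, $\R^n_+=\{x_n>0\}$ and $B_\kappa=\{|x|\le\kappa\}$. We write
$\est\xi=(1+|\xi|^2)^{1/2}$, $D_j=-i\d_j$ and $D'=(D_1,\dots,D_{n-1})$. The parameter $h$ lies in
$(0,1]$, and the positive constants $c$, $C$ never depend on it.

The norm of $L^2(\R^n_+)$ is $\|\cdot\|$, and $\|w\|_1^2=\|w\|^2+\|h\nabla w\|^2$. For a smooth real
function $\psi$ and $w$ supported in a fixed ball, $\|e^{\psi/h}w\|_1$ is equivalent to
$\|e^{\psi/h}w\|+\|e^{\psi/h}h\nabla w\|$, uniformly in $h$. We use this without comment.

On the boundary, $|w|_s=\|\est{hD'}^sw\|_{L^2(\R^{n-1})}$, and $(\cdot|\cdot)_0$ is the $L^2$ product,
extended to $H^{-1/2}\times H^{1/2}$. For $w$ defined on $\{\pm x_1>0\}$, the norm
$|w|_{H^s_{sc}(\pm x_1>0)}$ is the infimum of $|\tilde w|_s$ over all extensions $\tilde w$ of $w$.

\subsubsection{Carleman estimate}

On a ball $B_{\kappa_0}$, let
\begin{equation}\label{P}
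P=-\d_n^2-\sum_{j,k<n}\d_j\,r_{jk}(x)\,\d_k+P_1.
\end{equation}
Here $(r_{jk})$ is smooth, real, symmetric and positive definite, and $P_1$ is any first-order
operator with bounded coefficients. Put $r(x,\xi')=\sum r_{jk}(x)\xi_j\xi_k$ and
$p(x,\xi)=\xi_n^2+r(x,\xi')$. For a smooth real function $\VP$, put
$p_\VP(x,\xi)=p(x,\xi+i\nabla\VP(x))$. We assume that
\begin{equation}\label{hyp}
\d_n\VP(0)>0,\qquad\text{and}\qquad
p_\VP=0\ \Rightarrow\ \{\Re p_\VP,\Im p_\VP\}>0\ \text{ on }B_{\kappa_0}\times\R^n.
\end{equation}
The second condition is H\"ormander's sub-ellipticity condition.

Let $\D_\kappa$ be the set of $g\in H^1(\R^n_+)$ that vanish outside $B_\kappa$ and satisfy
$Pg\in L^2(\R^n_+)$. For such $g$ we have $\d_n^2g\in L^2(\R_+;H^{-1}(\R^{n-1}))$, and the usual
traces exist. We set
\[
\gamma_0=(e^{\VP/h}g)_{|x_n=0}\in H^{1/2}(\R^{n-1}),\qquad
\gamma_1=(e^{\VP/h}h\d_ng)_{|x_n=0}\in H^{-1/2}(\R^{n-1}).
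\]

\begin{theorem}\label{zaremba}
Assume \eqref{hyp}. There are $\kappa,C,h_0>0$ with the following property. If $0<h<h_0$ and
$g\in\D_\kappa$ satisfies
\[
g=g_0\ \text{ on }\{x_n=0,\ x_1>0\},\qquad \d_ng=g_1\ \text{ on }\{x_n=0,\ x_1<0\},
\]
then
\begin{multline*}
\|e^{\VP/h}g\|_1+|\gamma_0|_{1/2}+|\gamma_1|_{-1/2}\\
\le C\Big(h^{-1/2}\|h^2e^{\VP/h}Pg\|+|e^{\VP/h}g_0|_{H^{1/2}_{sc}(x_1>0)}
+|he^{\VP/h}g_1|_{H^{-1/2}_{sc}(x_1<0)}\Big).
\end{multline*}
\end{theorem}

This is \cite[Theorem 2]{CR}, without its hypothesis
$|\nabla_{x'}\VP(0)|\le\varepsilon\,\d_n\VP(0)$. We shall obtain it from an inequality in which no
boundary condition is imposed.

\begin{theorem}\label{flux}
Assume \eqref{hyp}. There are $\kappa,c,C,h_0>0$ such that, for $0<h<h_0$ and $g\in\D_\kappa$,
\begin{equation}\label{main}
c\Big(\|e^{\VP/h}g\|_1^2+|\gamma_0|_{1/2}^2+|\gamma_1|_{-1/2}^2\Big)+\Re(\gamma_1|\gamma_0)_0
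\le Ch^{-1}\|h^2e^{\VP/h}Pg\|^2.
\end{equation}
\end{theorem}

Section 2 proves Theorems \ref{flux} and \ref{zaremba}. Section 3 deduces
Proposition~\ref{spectral} and Theorem~\ref{decay}, and Section 4 contains a few comments.

\section{Proof of Theorem \ref{zaremba}}

The only Carleman estimate that we quote is the interior one, \cite[Theorem 8.3.1]{Ho}; see
\cite[Section 3]{LL} for its semi-classical form.

\medskip\noindent\textbf{H\"ormander's estimate.} \emph{Let $P$ be a second-order elliptic operator
with smooth coefficients and real principal symbol near a closed ball. Assume that
$\nabla\VP\ne0$ and that the sub-ellipticity condition holds on this ball. Then, for small $h$ and
all $w\in H^2$ with compact support in the open ball,}
\begin{equation}\label{interior}
h\Big(\|e^{\VP/h}w\|_{L^2}^2+\|e^{\VP/h}h\nabla w\|_{L^2}^2\Big)\le C\|h^2e^{\VP/h}Pw\|_{L^2}^2.
\end{equation}

In proving \eqref{main} we may assume $P_1=0$. Indeed,
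$h^{-1}\|h^2e^{\VP/h}P_1g\|^2\le Ch\|e^{\VP/h}g\|_1^2$, which is absorbed for small $h$.

\medskip\noindent\textbf{Notations.} We put
\[
\VP_0(x')=\VP(x',0),\qquad \sigma=\tfrac14\d_n\VP(0),\qquad \|w\|_*=\|e^{3\sigma x_n/h}w\|.
\]
We decrease $\kappa_0$ so that $\d_n\VP\ge3\sigma$ on $B_{\kappa_0}$. Then
\begin{equation}\label{weights}
\VP_0\le\VP_0+3\sigma x_n\le\VP\qquad\text{on }B_{\kappa_0}\cap\R^n_+.
\end{equation}

\subsection{Estimates on a half-line}

In this subsection, $\|\cdot\|$ and $\|\cdot\|_*$ are the same norms for functions of $x_n>0$ alone.
Let $z\in\C$ and $y\in H^1(\R_+)$. We write $hy'-zy=(hy'-i(\Im z)y)-(\Re z)y$ and expand the square
of the norm. The cross term equals $-h(\Re z)\int_0^\infty(|y|^2)'$. Hence, whatever the sign of
$\Re z$,
\begin{equation}\label{basic}
(\Re z)^2\|y\|^2+h(\Re z)|y(0)|^2\le\|hy'-zy\|^2.
\end{equation}

\begin{lemma}\label{ode}
Let $K,\Lambda\ge1$ and $z\in\C$, with $m:=\Re z\ge0$ and $|z|\le K\Lambda$. Let $y\in H^2(\R_+)$
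vanish for large $x_n$, and put
\[
f=-h^2y''+z^2y,\qquad
e(y)=\|hy'\|^2+\Lambda^2\|y\|^2+h\Lambda|y(0)|^2+h\Lambda^{-1}|hy'(0)|^2.
\]
The following holds, with constants depending only on $K$ and $\sigma$.
\begin{enumerate}
\item[(i)] If $m\le2\sigma$ and $\Lambda\le K$, then $e(y)+\|y\|_*^2\le C\|f\|_*^2$.
\item[(ii)] If $m\ge\Lambda/K$, then
$c\,e(y)+h\Re\big(hy'(0)\overline{y(0)}\big)\le C\Lambda^{-2}\|f\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=hy'+zy$, so that $hw'-zw=-f$.

(i) Apply \eqref{basic} to $e^{3\sigma x_n/h}w$ with the number $3\sigma+z$, and to
$e^{3\sigma x_n/h}y$ with the number $3\sigma-z$. Both numbers have real part at least $\sigma$, so
\[
\sigma^2\|w\|_*^2+h\sigma|w(0)|^2\le\|f\|_*^2,\qquad
\sigma^2\|y\|_*^2+h\sigma|y(0)|^2\le\|w\|_*^2.
\]
Since $hy'=w-zy$, and $z$ and $\Lambda$ are bounded, (i) follows.

(ii) Apply \eqref{basic} to $w$ with the number $z$, and to $y$ with the number $-z$:
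\[
m^2\|w\|^2+hm|w(0)|^2\le\|f\|^2,\qquad m^2\|y\|^2\le\|w\|^2+hm|y(0)|^2.
\]
Here $m$, $|z|$ and $\Lambda$ are comparable. Using $hy'=w-zy$ again, we get
\[
e(y)\le C\big(m^{-2}\|f\|^2+hm|y(0)|^2\big).
\]
On the other hand,
\[
h\Re\big(hy'(0)\overline{y(0)}\big)=h\Re\big(w(0)\overline{y(0)}\big)-hm|y(0)|^2
\le\frac{h|w(0)|^2}{2m}-\frac{hm}2|y(0)|^2\le\frac{\|f\|^2}{2m^2}-\frac{hm}2|y(0)|^2.
\]
Adding a small multiple of the previous inequality gives (ii).
\end{proof}

\subsection{Estimate in the boundary layer}

For $g\in\D_\kappa$ we put
\[
u=e^{\VP_0/h}g,\qquad v=e^{\VP/h}g,\qquad F_\VP=h^2e^{\VP/h}Pg,\qquad
\E=\|u\|_1^2+h|\gamma_0|_{1/2}^2+h|\gamma_1|_{-1/2}^2.
\]
Since $\VP_0$ does not depend on $x_n$, the traces of $u$ and $h\d_nu$ are $\gamma_0$ and $\gamma_1$.

\begin{proposition}\label{layer}
If $\kappa$ is small enough, then for all $g\in\D_\kappa$ and $h\in(0,1]$,
\begin{equation}\label{layerest}
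c\,\E+h\Re(\gamma_1|\gamma_0)_0\le C\big(\|F_\VP\|^2+h^2\|v\|_1^2\big).
\end{equation}
\end{proposition}

\begin{proof}
In this proof, constants are independent of $\kappa\le\kappa_0/2$ unless they are written
$C_\kappa$. We have
\[
F:=h^2e^{\VP_0/h}Pg=-h^2\d_n^2u+Tu,\qquad
T=\sum_{j,k<n}(hD_j+i\d_j\VP_0)\,r_{jk}\,(hD_k+i\d_k\VP_0).
\]
By \eqref{weights},
\begin{equation}\label{compare}
\|F\|\le\|F\|_*\le\|F_\VP\|,\qquad \sum_{|\beta|\le1}\|(hD')^\beta u\|_*\le C\|v\|_1.
\end{equation}
Let $b=\nabla\VP_0(0)$ and $T_0=r(0,hD'+ib)$. We put $S=T-T_0$ and
\[
f=-h^2\d_n^2u+T_0u=F-Su\in L^2(\R_+;H^{-1}(\R^{n-1})).
\]

\smallskip\noindent\emph{Step 1: constant coefficients.}
For $\xi\in\R^{n-1}$, let $z(\xi)$ be a square root of $r(0,\xi+ib)$ with
$m(\xi):=\Re z(\xi)\ge0$. The function $m=\big((|z^2|+\Re z^2)/2\big)^{1/2}$ is continuous, and
\[
|z(\xi)|\le C\est\xi,\qquad m(\xi)^2\ge\Re\big(z(\xi)^2\big)=r(0,\xi)-r(0,b).
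\]
So $\{m\le2\sigma\}$ is compact, and $m\ge c\est\xi$ on $\{m\ge\sigma\}$. Choose
$\chi\in C_c^\infty(\{m<2\sigma\})$ with $0\le\chi\le1$ and $\chi=1$ on $\{m\le\sigma\}$. Put
$J=\chi(hD')$.

Take the unitary semi-classical Fourier transform in $x'$. For almost every $\xi$, the function
$y=\hat u(\xi,\cdot)$ is in $H^2(\R_+)$ and solves $-h^2y''+z(\xi)^2y=\hat f(\xi,\cdot)$. We apply
Lemma~\ref{ode} with $\Lambda=\est\xi$, so that $\int e(y)\,d\xi=\E$. Part (i), multiplied by
$\chi^2$ and integrated in $\xi$, gives
\begin{equation}\label{low}
\|Ju\|_*\le C\|Jf\|_*.
\end{equation}
Next we use (i) on $\{m\le\sigma\}$, where $\chi=1$, together with the bound
$h|hy'(0)y(0)|\le e(y)$. On the complement we use (ii). Integration gives
\begin{equation}\label{const}
c\,\E+h\Re(\gamma_1|\gamma_0)_0\le C\big(\|\est{hD'}^{-1}f\|^2+\|Jf\|_*^2\big).
\end{equation}

\smallskip\noindent\emph{Step 2: variable coefficients.}
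Expanding $T$ and $T_0$, we find
\[
S=\sum_{|\alpha|,|\beta|\le1}(hD')^\alpha\,s_{\alpha\beta}(x)\,(hD')^\beta,
\]
where the $s_{\alpha\beta}$ are smooth, independent of $h$, and vanish at $x=0$. We multiply them by
a cut-off function supported in $B_{2\kappa}$ and equal to $1$ near $B_\kappa$. This does not change
$Su$, and now $|s_{\alpha\beta}|\le C\kappa$ everywhere. With \eqref{compare}, it follows that
\begin{equation}\label{high}
\|\est{hD'}^{-1}f\|\le\|F_\VP\|+C\kappa\|u\|_1.
\end{equation}
To estimate $JSu$, we write
\[
J(hD')^\alpha s_{\alpha\beta}(hD')^\beta u
=s_{\alpha\beta}(hD')^{\alpha+\beta}Ju+\big[J(hD')^\alpha,s_{\alpha\beta}\big](hD')^\beta u.
\]
The first term has $\|\cdot\|_*$ norm at most $C\kappa\|Ju\|_*$, because $\chi$ has compact support.
For the second, note that $J(hD')^\alpha$ is the convolution with $h^{1-n}k(\cdot/h)$ for some
Schwartz function $k$. For each $x_n$, the kernel of the commutator is therefore bounded by
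$C_\kappa|x'-y'|\,h^{1-n}|k((x'-y')/h)|$. By Young's inequality, its norm on $L^2(\R^{n-1})$ is at
most $C_\kappa h$. Using \eqref{compare} and \eqref{low}, we obtain
\[
\|Jf\|_*\le\|F_\VP\|+C\kappa\|Jf\|_*+C_\kappa h\|v\|_1.
\]
The left-hand side is finite, since $f$ has bounded support. So for small $\kappa$,
\[
\|Jf\|_*\le2\|F_\VP\|+C_\kappa h\|v\|_1.
\]
We insert this and \eqref{high} in \eqref{const}. The term $C\kappa^2\|u\|_1^2\le C\kappa^2\E$ is
absorbed for small $\kappa$. Fixing such a $\kappa$, we get \eqref{layerest}.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{flux}]
Let $\zeta\in C^\infty(\R)$ vanish on $(-\infty,1]$ and equal $1$ on $[2,\infty)$. Put
$w=\zeta(x_n/h)g$. By interior elliptic regularity, $w$ is an $H^2$ function with compact support in
$\R^n_+\cap B_\kappa$, and
\[
h^2Pw=\zeta(x_n/h)\,h^2Pg-2\zeta'(x_n/h)\,h\d_ng-\zeta''(x_n/h)\,g.
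\]
The last two terms, as well as $g-w$, are supported in the layer $\{x_n\le2h\}$. There
$e^{\VP/h}\le Ce^{\VP_0/h}$, so that
\[
\|h^2e^{\VP/h}Pw\|\le C\big(\|F_\VP\|+\|u\|_1\big),\qquad \|e^{\VP/h}(g-w)\|_1\le C\|u\|_1.
\]
Applying \eqref{interior} to $w$, we find
\[
h\|v\|_1^2\le C\big(\|F_\VP\|^2+\E\big).
\]
We add a small multiple of this inequality to \eqref{layerest}, and get
\[
c\big(h\|v\|_1^2+\E\big)+h\Re(\gamma_1|\gamma_0)_0\le C\big(\|F_\VP\|^2+h^2\|v\|_1^2\big).
\]
For small $h$ the last term is absorbed. Dividing by $h$ gives \eqref{main}.
\end{proof}

The boundary condition enters only through the following fact.

\begin{lemma}\label{pairing}
If $w_1\in H^{-1/2}(\R^{n-1})$ vanishes on $\{x_1<0\}$ and $w_0\in H^{1/2}(\R^{n-1})$ vanishes on
$\{x_1>0\}$, then $(w_1|w_0)_0=0$.
\end{lemma}

\begin{proof}
Translate $w_0$ slightly towards negative $x_1$, then mollify and truncate. This shows that $w_0$ is
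a limit in $H^{1/2}$ of functions in $C_c^\infty(\{x_1<0\})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zaremba}]
Let $G_0\in H^{1/2}$ and $G_1\in H^{-1/2}$ be any extensions to $\R^{n-1}$ of $e^{\VP/h}g_0$ and
$he^{\VP/h}g_1$. By Lemma~\ref{pairing}, $(\gamma_1-G_1|\gamma_0-G_0)_0=0$. Hence
\[
|(\gamma_1|\gamma_0)_0|\le|G_1|_{-1/2}|\gamma_0|_{1/2}+|\gamma_1|_{-1/2}|G_0|_{1/2}
+|G_1|_{-1/2}|G_0|_{1/2}.
\]
We use this in \eqref{main} and absorb $\gamma_0$ and $\gamma_1$ by Young's inequality. It remains
to take the infimum over $G_0$ and $G_1$.
\end{proof}

\section{Proof of Theorem \ref{decay}}

\subsection{Observation from an interior ball}

Let $O\subset\R^d$ be bounded, open, connected and smooth. Let $V(O)$ be the space of $H^1(O)$
functions that vanish on a given measurable part of $\d O$. Let $A$ be the self-adjoint operator of
the form $\int_O|\nabla u|^2$ on $V(O)$. Thus $A=-\Delta$, and
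\begin{equation}\label{noflux}
\est{\d_\nu u,w}=0\qquad\text{for }u\in\D(A),\ w\in V(O).
\end{equation}

\begin{proposition}\label{obsint}
Let $B\Subset O$ be an open ball. For all $\lambda\in\R$ and $u\in\D(A)$,
\[
\|u\|_{L^2(O)}\le Ce^{C|\lambda|}\big(\|(A-\lambda^2)u\|_{L^2(O)}+\|u\|_{L^2(B)}\big).
\]
\end{proposition}

\begin{proof}
Take a ball $B'\Subset B$ and $\eta\in C_c^\infty(B)$ equal to $1$ near $\overline{B'}$. By
Caccioppoli's inequality,
\[
\|(A-\lambda^2)((1-\eta)u)\|_{L^2(O)}
\le C\big(\|(A-\lambda^2)u\|_{L^2(O)}+\est\lambda\|u\|_{L^2(B)}\big).
\]
Replacing $u$ by $(1-\eta)u$, we may therefore assume that $u=0$ near $\overline{B'}$.

\smallskip\noindent\emph{The weight.}
There is $\psi\in C^\infty(\overline O)$ with $\psi>0$ in $O$, $\psi=0$ on $\d O$ and
$\nabla\psi\ne0$ on $\overline O\setminus B'$; see \cite[Lemma 1.1]{FI} or \cite[Lemma 2.68]{Co}. We
extend it smoothly beyond $\overline O$. On the cylinder $X=\R\times O$, with points $(s,y)$, put
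\[
\Psi=\psi(y)-s^2,\qquad\VP=e^{\beta\Psi}.
\]
Let $M=\max_{\overline O}\psi$, $L=1+\sqrt{M+2}$ and $K=[-L,L]\times(\overline O\setminus B')$. Then
$\nabla\Psi\ne0$ on $K$. For $P=-\Delta_X$, the equation $p_\VP=0$ implies $|\xi|=|\nabla\VP|$, and
then
\[
\{\Re p_\VP,\Im p_\VP\}=4\VP''(\xi,\xi)+4\VP''(\nabla\VP,\nabla\VP)
\ge4\beta^3\VP^3|\nabla\Psi|^2\big(\beta|\nabla\Psi|^2-2|\Psi''|\big).
\]
We fix $\beta$ so large that this is positive near $K$. Note also that $\d_\nu\VP<0$ on $\d X$.

\smallskip\noindent\emph{A global estimate.}
Let $\vartheta\in C_c^\infty((-L,L))$ equal $1$ for $|s|\le L-1$. The function
$U=\vartheta(s)e^{\lambda s}u(y)$ is supported in $K$.

Near a point of $K\cap X$, estimate \eqref{interior} applies. Near a point of $K\cap\d X$, we use
normal geodesic coordinates, with $x_n=\operatorname{dist}(y,\d O)$. Then $-\Delta_X$ has the form
\eqref{P} and \eqref{hyp} holds, so Theorem~\ref{flux} applies. Choose finitely many real cut-off
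functions $\theta_j$, each supported in one of these neighborhoods, such that the interiors of the
sets $\{\theta_j=1\}$ cover $K$. In the boundary charts we take products of a function of $x'$ and a
function of $x_n$, so that $\d_\nu\theta_j=0$ on $\d X$.

For $g=\theta_jU$ in a boundary chart, we have
\[
(\gamma_1|\gamma_0)_0=-h\int_\R\est{\d_\nu u,\rho(s,\cdot)u}\,ds,
\]
where the smooth function $\rho$ collects the cut-offs, the exponentials and the Jacobian. This is
zero by \eqref{noflux}, since $\rho(s,\cdot)u\in V(O)$. So for every $j$, with norms taken on $X$,
\[
\|e^{\VP/h}\theta_jU\|_1\le Ch^{3/2}\|e^{\VP/h}\Delta_X(\theta_jU)\|
\le Ch^{3/2}\|e^{\VP/h}\Delta_XU\|+Ch^{1/2}\|e^{\VP/h}U\|_1.
\]
We sum over $j$ and absorb the last term. For $h<h_0$, with $C$ and $h_0$ independent of $\lambda$,
this yields
\begin{equation}\label{global}
\|e^{\VP/h}U\|\le C\|e^{\VP/h}\Delta_XU\|.
\end{equation}

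\smallskip\noindent\emph{Choice of $h$.}
We have
\[
\Delta_XU=-\vartheta e^{\lambda s}(A-\lambda^2)u+(\vartheta''+2\lambda\vartheta')e^{\lambda s}u.
\]
Moreover $\Psi\ge-1$ for $|s|\le1$, while $\Psi\le-2$ for $|s|\ge L-1$, and $\Psi\le M$ everywhere.
Thus \eqref{global} gives, with norms in $L^2(O)$,
\[
\exp(e^{-\beta}/h)\|u\|\le C\est\lambda e^{L|\lambda|}
\Big(\exp(e^{\beta M}/h)\|(A-\lambda^2)u\|+\exp(e^{-2\beta}/h)\|u\|\Big).
\]
Take $1/h=N\est\lambda$, where $N$ is a large constant. The last term is then absorbed, and the
result follows.
\end{proof}

\subsection{Observation from the boundary}

\begin{proposition}\label{obsbd}
Let $\lambda\in\R$, $F\in L^2(\Omega)$ and $G\in L^2(\d\Omega)$. Suppose that $u\in V(\Omega)$
satisfies
\begin{equation}\label{weak}
(\nabla u|\nabla w)_\Omega-\lambda^2(u|w)_\Omega=(F|w)_\Omega+\int_{\d\Omega}G\bar w
\qquad\text{for all }w\in V(\Omega).
\end{equation}
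Then
\[
\|u\|_{L^2(\Omega)}\le Ce^{C|\lambda|}
\big(\|F\|_{L^2(\Omega)}+\|G\|_{L^2(\d\Omega)}+\|u\|_{L^2(\omega)}\big).
\]
\end{proposition}

\begin{proof}
We push $\omega$ outwards. Let $k\in C_c^\infty(\omega)$ be non-negative, small and not identically
zero, and put
\[
O=\Omega\cup\{y+t\nu(y);\ y\in\d\Omega,\ 0\le t<k(y)\}.
\]
This is a smooth connected open set, which coincides with $\Omega$ near $\d\Omega\setminus\omega$.
We define $V(O)$ and $A$ with the Dirichlet condition on $\d\Omega_D\subset\d O$. Let $\underline u$
and $\underline F$ be the extensions by zero to $O$, and put
\[
\tilde u=(A+1)^{-1}\big((1+\lambda^2)\underline u+\underline F\big)\in\D(A).
\]
We claim that
\begin{equation}\label{close}
\|\tilde u-\underline u\|_{L^2(O)}\le C\big(\|G\|_{L^2(\d\Omega)}+\|u\|_{L^2(\omega)}\big).
\end{equation}

Let $q\in L^2(O)$ and $w=(A+1)^{-1}q$. By self-adjointness and \eqref{weak},
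\[
(\tilde u|q)_O=((1+\lambda^2)u+F|w)_\Omega=(u|w)_{H^1(\Omega)}-\int_{\d\Omega}G\bar w.
\]
Take $\theta\in C_c^\infty(\R^d)$ equal to $1$ near the closure of $O\setminus\Omega$, with support
disjoint from $\d\Omega\setminus\omega$. Near $\supp\theta$, the function $w$ satisfies a pure Neumann
condition on $\d O$. It is therefore $H^2$ there, with norm at most $C\|q\|_{L^2}$. Green's formula
gives
\[
(\theta u|w)_{H^1(\Omega)}=(\theta u|q)_\Omega+\int_\omega\theta u\,\overline{\d_\nu w}.
\]
Also $(1-\theta)\underline u\in V(O)$, so $((1-\theta)u|w)_{H^1(\Omega)}=((1-\theta)u|q)_\Omega$.
Altogether,
\[
(\tilde u-\underline u|q)_O=\int_\omega\theta u\,\overline{\d_\nu w}-\int_{\d\Omega}G\bar w,
\]
and \eqref{close} follows from the trace theorem.

Now $(A-\lambda^2)\tilde u=\underline F+(1+\lambda^2)(\underline u-\tilde u)$. On a ball
$B\Subset O\setminus\overline\Omega$ we have $\tilde u=\tilde u-\underline u$. We apply
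Proposition~\ref{obsint} to $\tilde u$ and this ball, and conclude by \eqref{close}.
\end{proof}

\subsection{End of the proof}

\subsubsection{Preliminary settings}

For $U=(u_0,u_1)\in\D(\A)$, the boundary condition tested against $u_1$ gives
\begin{equation}\label{dissip}
\Re(\A U|U)_H=-\int_{\d\Omega}a|u_1|^2\le0.
\end{equation}
The equation $\A U=(f_0,f_1)$ means that $u_1=f_0$ and
$(\nabla u_0|\nabla w)=-(f_1|w)-\int_{\d\Omega}af_0\bar w$ for all $w\in V(\Omega)$. By the
Lax--Milgram theorem, $\A$ has a bounded inverse. So its resolvent set contains a disc
$\{|\mu|\le\lambda_0\}$ with $\lambda_0>0$. By the Lumer--Phillips theorem, $\A$ generates a
contraction semigroup.

\subsubsection{Proofs of Proposition \ref{spectral} and Theorem \ref{decay}}

Let $\lambda\in\R$ with $|\lambda|\ge\lambda_0$, let $U\in\D(\A)$, and put
$f=(f_0,f_1)=(\A-i\lambda)U$. Then $u_1=i\lambda u_0+f_0$, and $u_0$ satisfies \eqref{weak} with
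\[
F=-f_1-i\lambda f_0,\qquad G=-au_1.
\]
By \eqref{dissip}, $\int_{\d\Omega}a|u_1|^2\le\|f\|_H\|U\|_H$. Put
$Q=\|f\|_H+\|f\|_H^{1/2}\|U\|_H^{1/2}$. Since $a$ is bounded, $a\ge\delta$ on $\omega$, and
$u_0=(u_1-f_0)/(i\lambda)$, we have
\[
\|F\|_{L^2(\Omega)}+\|G\|_{L^2(\d\Omega)}+\|u_0\|_{L^2(\omega)}\le C\est\lambda Q.
\]
Proposition~\ref{obsbd} gives $\|u_0\|_{L^2(\Omega)}\le Ce^{C|\lambda|}Q$. The same bound follows for
$u_1=i\lambda u_0+f_0$, and also for $\nabla u_0$, by taking $w=u_0$ in \eqref{weak}. Thus
$\|U\|_H\le Ce^{C|\lambda|}Q$, and Young's inequality gives
\[
\|U\|_H\le Ce^{C|\lambda|}\|(\A-i\lambda)U\|_H.
\]
This bound also holds for $|\lambda|\le\lambda_0$, by continuity of the resolvent. The norm of the
resolvent tends to infinity at the boundary of the resolvent set. So the set of real $\lambda$ for
which $i\lambda$ is in the resolvent set is closed. It is also open and contains $0$, hence it is
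all of $\R$. This proves Proposition~\ref{spectral}.

Finally we use Burq's theorem \cite[Th\'eor\`eme 3]{Bu}, in the form given in
\cite[Theorem 1.5]{BD}. \emph{If $\A$ generates a bounded semigroup, its resolvent set contains
$i\R$, and $\|(\A-i\lambda)^{-1}\|\le Ce^{C|\lambda|}$ for real $\lambda$, then
$\|e^{t\A}\A^{-k}\|\le C_k\log(2+t)^{-k}$ for all $k\ge1$ and $t\ge0$.} Since
$2E(u,t)=\|e^{t\A}(u_0,u_1)\|_H^2$, Theorem~\ref{decay} follows. \qed

\section{Comments}

\paragraph{Freezing the coefficients.}
One cannot freeze the coefficients in \eqref{main} itself. The error would be of size
$\kappa h^{-1/2}$ relative to the left-hand side. In \eqref{layerest} the factor $h^{-1/2}$ is absent
and the error is of size $\kappa$. The larger weight $\VP$ appears there only in the source term and
in a commutator, which carries a full factor $h$. Sub-ellipticity is used only in \eqref{interior}.

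\paragraph{Other boundary conditions.}
Theorem~\ref{flux} gives a Carleman estimate under any boundary condition that ensures
$\Re(\gamma_1|\gamma_0)_0\ge0$. This is why the shape of $\d\Omega_D$ plays no role in Section 3. The
feedback is treated there as a source term, which the dissipation \eqref{dissip} controls. This is
why no regularity of $a$ is needed.

\paragraph{The interpolation inequality.}
In \cite{CR}, the resolvent estimate is derived from an interpolation inequality
\cite[Proposition 1.2]{CR}. The single global weight of Section 3.1 makes this intermediate step
unnecessary, and we do not reprove it. Nor do we treat the control of the heat equation, which is
sketched at the end of \cite{CR}.

\end{document}
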